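\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\begin{document}
\title{Spin and orbital angular momentum in gauge theories at finite
range:\\ the exact cost of locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for light with frequencies at least $\kappa$, the
smallest worst-case error with which a region of width $R$ can
determine the spin is exactly $\sech\kappa R$ per photon. The bound is
attained by a gauge-invariant decomposition of angular momentum with
strictly finite range. The decomposition extends to QCD without gauge
fixing, and for classical fields its gluon spin tends to $\Delta G$
under boosts.
\end{abstract}
\maketitle

A gauge field has no spin density that is both gauge invariant and
pointlike, but this does not tell us how much non-locality the spin
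needs. Ji's decomposition of angular momentum \cite{Ji97} is pointlike
and contains no photon or gluon spin. That of Chen {\em et al.}
\cite{Chen08} contains one,
$\vec S=\int d^3x\,\vec E\times\vec A_{\rm phys}$, but
$\vec A_{\rm phys}$ depends on the field in all of space. Ji objected
on the grounds of algebra, locality, Lorentz covariance and
measurability \cite{Ji08}. The Reply \cite{Reply} argued that a
non-local expression need not conflict with causality.

Later definitions of the spin have stayed at these two extremes. In
optics the usual spin density has non-local commutators \cite{BB} and a
kernel of infinite range \cite{Aiello}, and it becomes local for
monochromatic light \cite{Bliokh}. In QCD the gluon helicity $\Delta G$
is obtained with Wilson lines of unbounded length
\cite{Manohar,Hatta11}, or as a large-momentum limit of other operators
of infinite range \cite{JZZ,HJZ,Pang}; see \cite{Reviews} for reviews.
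We know of no result on what a finite range can achieve.

Here we find the answer exactly. For light whose frequencies are at
least $\kappa$, the best accuracy with which a convex region of width
$R$ can determine the spin is $\sech\kappa R$ per photon
($\hbar=c=1$). An explicit operator attains this value, and no
observable, however non-linear, does better. Thus no finite range gives
the spin exactly, while one longest wavelength, $\kappa R=2\pi$, leaves
an error below $0.4\%$. We first construct the decomposition and then
take up the four disputed points in order.

Fix $R,\kappa>0$. We use the filter of van der Maas, the continuum
limit of Dolph's Chebyshev antenna pattern \cite{Dolph}:
\begin{align}
h(\omega)&=\frac{\cos\big(R\sqrt{\omega^2-\kappa^2}\big)}{\cosh\kappa R}
=\int_{[0,R]}\cos\omega r\,dp(r),\label{h}\\
dp&=\Big[\delta(r-R)+\kappa R\,
\frac{I_1(\kappa\sqrt{R^2-r^2})}{\sqrt{R^2-r^2}}\Big]
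\frac{dr}{\cosh\kappa R}.\nonumber
\end{align}
The integral form is the $R$ derivative of the standard formula
\[
\int_0^R\! I_0(\kappa\sqrt{R^2-r^2})\cos\omega r\,dr
=\frac{\sin(R\sqrt{\omega^2-\kappa^2})}{\sqrt{\omega^2-\kappa^2}} .
\]
The measure $p$ is positive and has mass $h(0)=1$. Hence $|h|\le1$ on
the real axis, and $|h|\le\sech\kappa R$ for $|\omega|\ge\kappa$. On
$[0,R]$ put
\[
W(r)=p([r,R]),\qquad dm=W(r)\,dr+r\,dp(r).
\]
The spherical Bessel function $j_1$ obeys
$\int_0^y j_1(\omega r)dr+y\,j_1(\omega y)=(1-\cos\omega y)/\omega$.
Integrating this against $dp(y)$ gives
\begin{equation}
\int j_1(\omega r)\,dm(r)=\frac{1-h(\omega)}{\omega}
=\int_0^R W(r)\sin\omega r\,dr. \label{mult}
\end{equation}

In place of $\vec A_{\rm phys}$ we take
\begin{equation}
\vec A^a_R(\vec x)=\int\frac{d\Omega_{\vec n}}{4\pi}\int dm(r)\,
\vec n\times U^{ab}\vec B^b(\vec x+r\vec n), \label{AR}
\end{equation}
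where $U$ is the straight adjoint Wilson line from $\vec x+r\vec n$ to
$\vec x$. Averaging straight lines over directions is an idea of
Belinfante \cite{Belinfante}, and Wilson lines of finite length have
been used to interpolate between definitions of the quark orbital
angular momentum \cite{Engelhardt}. The field $\vec A_R$ is covariant
under gauge transformations, translations and rotations. It exists for
every smooth field of any strength. No gauge condition is solved, so
there is no Gribov ambiguity.

Let $\vec D=\vec\nabla-ig\vec A$. Let $\vec D_R$ and $\vec B_R$ be the
covariant derivative and magnetic field of the connection
$\vec A-\vec A_R$. For fields that fall off at infinity,
\begin{align}
\vec J={}&\int d^3x\,\psi^\dagger\frac{\vec\Sigma}{2}\psi
+\int d^3x\,\psi^\dagger\,\vec x\times\frac1i\vec D_R\,\psi
+\vec S_R\nonumber\\
&+\int d^3x\;\vec x\times\big[E^{a}_j(\vec D_RA_{Rj})^a
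+\vec E^a\times\vec B^a_R\big],\label{J}\\
\vec S_R={}&\int d^3x\,\vec E^a\times\vec A^a_R .\nonumber
\end{align}
To see this, start from Ji's form, in which the quark orbital term
contains $\vec D$ and the gluon term is
$\int\vec x\times(\vec E^a\times\vec B^a)$. Use
$(\vec E\times\vec B)_i=E_jF_{ij}$ and
\[
F_{ij}=F_{Rij}+D_{Ri}A_{Rj}-D_jA_{Ri}.
\]
The first two terms give the last integral in Eq.~(\ref{J}). Integrate
the third by parts and use Gauss's law. This gives $\vec S_R$ plus
$\int g\psi^\dagger\vec x\times\vec A_R\,\psi$, which changes $\vec D$
into $\vec D_R$ in the quark term.

All four terms of Eq.~(\ref{J}) are gauge invariant and have finite
range. In particular, $\vec S_R$ is a sum of contributions from straight
segments of length at most $R$. Assigning each segment to its midpoint
gives a spin density localized in a ball of diameter $R$. As $R\to0$,
$\vec A_R$ vanishes and we recover Ji's decomposition. In QED, the
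identity
\begin{equation}
\int\frac{d\Omega_{\vec n}}{4\pi}\,\vec n\,e^{ir\vec k\cdot\vec n}
=i\hat k\,j_1(|\vec k|r) \label{ang}
\end{equation}
and Eq.~(\ref{mult}) give, for Fourier modes with $\omega=|\vec k|$,
\begin{equation}
\vec A_R=[1-h(\omega)]\vec A_{\rm phys},\qquad
\vec B_R=h(\omega)\vec B. \label{abel}
\end{equation}
Since $h(\omega)\to0$ as $R\to\infty$ for every $\omega>0$, the other
end of the family in QED is the decomposition of Chen {\em et al.}

The algebra can now be read off. Each term of Eq.~(\ref{J}) is a vector
under $\vec J$. For a charge in an external Abelian field,
$\vec L=-i\vec x\times\vec D_R$ obeys
\[
[L_i,L_j]=i\varepsilon_{ijk}\big(L_k+g\,x_k\,\vec x\cdot\vec B_R\big).
\]
Ji's operator has the same defect with $\vec B$ in place of $\vec B_R$.
By Eq.~(\ref{abel}), every mode of the field with $\omega\ge\kappa$
enters the defect reduced by a factor of at least $\cosh\kappa R$.

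For free photons, insert the usual mode expansion, with helicity vectors
$\vec e_\lambda$, into $\vec S_R$. The $aa$ and $a^\dagger a^\dagger$
terms are odd under exchange of the two photons and cancel. With
$\vec e^{\,*}_\lambda\times\vec e_{\lambda'}
=i\lambda\hat k\,\delta_{\lambda\lambda'}$, what remains is
\begin{equation}
\vec S_R=\sum_{\lambda=\pm1}\int d^3k\,\lambda\hat k\,[1-h(\omega)]\,
a^\dagger_\lambda a_\lambda. \label{SR}
\end{equation}
Thus $\vec S_R$ is conserved. Its components commute, as van Enk and
Nienhuis found for $\vec S$ \cite{Enk}, which is Eq.~(\ref{SR}) with
$h=0$. For any unit vector $\vec e$ we have the operator inequality
\begin{equation}
\pm\vec e\cdot(\vec S-\vec S_R)\le
\hat N_{\ge}\sech\kappa R+\hat N_{<}, \label{op}
\end{equation}
where $\hat N_\ge$ and $\hat N_<$ count the photons with
$\omega\ge\kappa$ and $\omega<\kappa$.

We turn to locality, and show that the constant in Eq.~(\ref{op}) cannot
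be improved. Call a state of the free Maxwell field {\em uniform} if it
is translation invariant and its normal-ordered equal-time two-point
functions of $\vec E$ and $\vec B$ are Fourier transforms of finite
measures supported in $|\vec k|\ge\kappa$. Let $N$ and $\vec s$ be its
photon number and its spin $\vec S$ per unit volume. The {\em width} of
a convex body is the least distance between two parallel planes that
enclose it.

{\bf Theorem 1.} {\em Let $K$ be a compact convex body of width $R$.

(i) In a uniform state, $\langle\vec E\times\vec A_R\rangle$ is
determined by the restriction of the state to $K$, and it differs from
$\vec s$ by at most $N\sech\kappa R$.

(ii) For every $\eta<\sech\kappa R$ and every $N>0$, there are two
uniform states of photon density $N$ that agree on all observables in
$K$ and have opposite spin densities $\pm\vec s$, with
$|\vec s|>\eta N$.}

Any estimate made within $K$ is the same for the two states in (ii), so
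it misses one of them by more than $\eta N$. The smallest worst-case
error per photon is therefore exactly $\sech\kappa R$.

To prove (i), note that the convex set $K-K$ has support function at
least $R$ in every direction, so it contains the ball of radius $R$. The
state in $K$ thus fixes $\langle E_i(0)B_j(\vec r)\rangle$ for
$|\vec r|\le R$, and this is all that Eq.~(\ref{AR}) requires. The error
bound is the calculation of Eq.~(\ref{SR}), done per unit volume.

For (ii) we need an interpolation formula, of the kind classically used
to prove Bernstein's inequality \cite{Boas}. Choose $R'>R$ with
$\sech\kappa R'>\eta$. For $j=0,1,2,\dots$ put
\[
\omega_j=\sqrt{\kappa^2+\Big(\frac{\pi j}{R'}\Big)^2},\qquad
c_j=\frac{(2-\delta_{j0})\,\kappa\sinh\kappa R'}{R'\omega_j^2}.
\]
Then every even entire function with
$|f(\omega)|\le Ce^{R'|{\rm Im}\,\omega|}$ satisfies
\begin{equation}
f(0)=\sum_j(-1)^jc_j\,f(\omega_j). \label{quad}
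\end{equation}
Indeed, $\tilde f(w)=f(\sqrt{w^2+\kappa^2})$ is entire. It obeys the
same bound, because
$|{\rm Im}\sqrt{w^2+\kappa^2}|\le|{\rm Im}\,w|$. Integrate
\[
\frac{\tilde f(w)}{(w^2+\kappa^2)\sin R'w}
\]
around centered squares of half-side $(l+\frac12)\pi/R'$, with $l$ an
integer. On these $\tilde f/\sin R'w$ is uniformly bounded, so the
integrals tend to zero as $l\to\infty$. The residue at $w=\pm\pi j/R'$
is $(-1)^jf(\omega_j)/(R'\omega_j^2)$. The two residues at
$w=\pm i\kappa$ add up to $-f(0)/(\kappa\sinh\kappa R')$. This proves
Eq.~(\ref{quad}). The choice $f=\cos(R'\sqrt{\omega^2-\kappa^2})$ gives
$\sum_jc_j=\cosh\kappa R'$.

Let $\phi(\omega)$ be the Fourier transform of a smooth even probability
density supported in $[R-R',R'-R]$, and put
\[
b_j=(-1)^jc_j\,\phi(\omega_j).
\]
The $b_j$ are real and decay faster than any power of $j$. Since
$|\phi|\le1$ on the real axis, $\sum_j|b_j|\le\cosh\kappa R'$. Apply
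Eq.~(\ref{quad}) to $\phi(\omega)$, and then to
$\phi(\omega)\,\omega\sin\omega y$ with $|y|\le R$. The second function
meets the growth condition because $\omega\phi(\omega)$ is, up to a
constant factor, the transform of the derivative of the density. We
obtain
\begin{equation}
\sum_jb_j=1,\qquad
\sum_jb_j\,\omega_j\sin\omega_jy=0\quad(|y|\le R). \label{comb}
\end{equation}

Take the $z$ axis along the direction in which $K$ has width $R$. Let
$\xi_j$ be independent standard complex Gaussian variables,
$\sigma_j={\rm sgn}\,b_j$, and
$\vec e_\lambda=(\hat x+i\lambda\hat y)/\sqrt2$. Consider the two random
plane waves
\begin{equation}
\vec A_\pm=\sum_{b_j\ne0}\sqrt{\frac{|b_j|}{2\omega_j}}\,
\Big[\xi_j\,\vec e_{\pm\sigma_j}\,e^{i\omega_j(z-t)}
+{\rm c.c.}\Big]. \label{wave}
\end{equation}
They are mirror-image frequency combs, almost surely smooth and
stationary in law. Line $j$ carries $|b_j|$ photons per unit volume,
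with helicity $\pm\sigma_j$. Hence
\[
N=\sum_j|b_j|\le\cosh\kappa R',\qquad s_z=\pm\sum_jb_j=\pm1 .
\]
The electric field is transverse and depends only on $z-t$, and
$\vec B=\hat z\times\vec E$. For $\alpha,\beta\in\{1,2\}$,
\begin{align*}
\langle E_\alpha(y)E_\beta(0)\rangle_\pm={}&
\tfrac12\delta_{\alpha\beta}\sum_j|b_j|\,\omega_j\cos\omega_jy\\
&\pm\tfrac12\varepsilon_{\alpha\beta}\sum_jb_j\,\omega_j\sin\omega_jy .
\end{align*}
By Eq.~(\ref{comb}), the second line vanishes for $|y|\le R$. A centered
Gaussian field is determined by its covariance. So the two field
strengths have the {\em same probability law} in every region on which
$z-t$ varies by at most $R$.

The two quantum states are the corresponding mixtures of coherent
states. To define them on $K$, take a larger ball $K'$, and a smooth
cutoff $\chi$ that is supported in $K'$ and equals one near $K$. Write
$\vec E$ and $\vec B$ in $K'$ as curls of their radial-gauge potentials,
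and multiply these potentials by $\chi$. The resulting divergence-free
fields agree with the old ones near $K$. They define a coherent state in
Fock space, whose amplitude has one-photon norm at most
\begin{equation}
C\sup_{K'}\big(|\vec E|+|\vec B|\big). \label{cut}
\end{equation}
A coherent state merely shifts the field operators by the classical
field. The expectation of any observable in $K$ is therefore a function
of the classical field in $K$ alone, and its two averages coincide.
Rescaling the amplitude in Eq.~(\ref{wave}) gives any prescribed $N$,
with $|s_z|/N\ge\sech\kappa R'>\eta$. This completes the proof.

The proof also covers measurements of finite duration: for a ball of
diameter $d$ watched for a time $\tau$, the lower bound holds with
$R=d+\tau$. It covers classical gluons as well. Multiplied by a fixed
color generator, Eq.~(\ref{wave}) solves the full Yang--Mills equations
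at any amplitude. It obeys both the Coulomb and the light-cone gauge
conditions, so the definitions of \cite{Chen08} and \cite{Hatta11}
assign it the same spin. Its gauge class in a convex region is fixed by
the field strength there. Hence no gauge-invariant functional of the
gluon field in $K$ can have a worst-case error below $\sech\kappa R$ per
gluon.

The obstruction does not depend on using waves of infinite extent.

{\bf Corollary.} {\em Let $K$ be a ball of diameter $R$, and let
$\eta<\sech\kappa R$. There are two one-photon density matrices, with
finite energy and $\omega\ge\kappa$, whose values of
$\langle S_z\rangle$ are opposite and exceed $\eta$ in magnitude, but in
which
\[
Q=\int d^3x\,\big[O(\vec x)-\langle O\rangle_0\big]
\]
has the same expectation. This holds for every bounded observable $O$ in
$K$, and for every polynomial in fields smeared in $K$.}

Here $O(\vec x)$ is the translate of $O$, and $\langle\cdot\rangle_0$ is
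the vacuum expectation. For the proof, build the two combs for a range
$R_1$ slightly larger than $R$. They still agree on $K$ if we rotate
their axis, or multiply all frequencies by a factor in $[1,R_1/R]$.
Average uniformly over this factor and over a small cap of axes, and
normalize. This gives two integrable photon distributions,
$N_\lambda(\vec k)$ and $N_{-\lambda}(\vec k)$, with the required spins
and with all moments of $\omega$ finite. For each, form the density
matrix $\sum_\lambda|\psi_\lambda\rangle\langle\psi_\lambda|$, where
$\psi_\lambda$ has helicity $\lambda$ and its wave function is the
square root of the distribution.

Let $\Phi(f)=a(f)+a^\dagger(f)$ be a field smeared in $K$. For
$O=e^{i\Phi(f)}$ and a one-photon vector $\psi$,
\begin{equation}
\langle\psi|O|\psi\rangle-\|\psi\|^2\langle O\rangle_0
=-\langle O\rangle_0\,|\langle f|\psi\rangle|^2. \label{weyl}
\end{equation}
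Plancherel's theorem then gives
$\langle Q\rangle=-(2\pi)^3\langle O\rangle_0
\sum_\lambda\int d^3k\,|f_\lambda|^2N_\lambda$. The last sum is
proportional to the variance of the classical value of $\Phi(f)$,
averaged over the combs. It is thus the same for both states.
Differentiation in $f$ gives the claim for polynomials.

For bounded $O$, the left side of Eq.~(\ref{weyl}) equals
$\langle[a(\psi),[O,a^\dagger(\psi)]]\rangle_0$. These commutators
involve the classical waves of $\psi$ and $i\psi$ only within $K$.
Cutting the waves off as above bounds the expression by $\|O\|$ times
the sum of the squares of their norms (\ref{cut}). By Sobolev's
inequality this bound is integrable over translations, since
$\int\omega^5N_\lambda\,d^3k<\infty$. By Kaplansky's density theorem,
$O$ is a strong limit of a bounded sequence of linear combinations of
the $e^{i\Phi(f)}$. Dominated convergence finishes the proof.

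Lorentz covariance is simpler for $\vec S_R$ than for $\vec S$. Only
field strengths and straight Wilson lines enter Eq.~(\ref{AR}). A boost
therefore acts by the ordinary tensor rules and tilts the time slice.
The compensating gauge term, whose computation in QCD is left open in
\cite{Reply}, never appears. The value of the spin still depends on the
frame, and at large momentum we can say exactly how.

Take a smooth classical Yang--Mills field whose field strength vanishes
for $|\vec x|>1$; this fixes the unit of length. The field may be
arbitrarily strong, and no field equation is assumed. Let
$\vec{\mathcal E}^a(\vec x_\perp,u)$ be the transverse part of
$\vec E^a-\hat z\times\vec B^a$ at $z=-t=u$, parallel transported along
the light ray to $u=0$. The helicity distribution of \cite{Manohar},
evaluated on this field, is
\[
\Delta g(k)=\frac1{\pi k}\sum_{a,\lambda}\lambda\int d^2x_\perp
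\Big|\int du\,e^{-iku}\,\vec e^{\,*}_\lambda\cdot\vec{\mathcal E}^a\Big|^2 ,
\]
and $\Delta G=\int_0^\infty\Delta g\,dk$. The integral converges because
$k\Delta g(k)$ is an odd Schwartz function. Now give the field a
velocity $v\hat z$, with $\gamma=(1-v^2)^{-1/2}$, and evaluate $S^z_R$
at $t'=0$.

{\bf Theorem 2.} {\em There is a constant $C$, depending on the field
but not on $R$, $\kappa$ or $\gamma$, such that}
\begin{equation}
\Big|S^z_R-\int_0^\infty\!\Delta g(k)\,[1-h(\gamma k)]\,dk\Big|
\le\frac{C\ln(2+\gamma R)}{\gamma}. \label{boost}
\end{equation}

For the proof put $X=(\vec x_\perp,u)$ with $u=\gamma z'$. The slice
$t'=0$ consists of the events $t=-vu$, $\vec x=X$ of the original frame.
On it $\vec E'_\perp=\gamma\vec E_v$, $\vec B'_\perp=\gamma\vec B_v$ and
$B'_z=B_z$, where
\[
\vec E_v=(\vec E-v\hat z\times\vec B)_\perp,\qquad
\vec B_v=(\vec B+v\hat z\times\vec E)_\perp .
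\]
The step $r\vec n$ in Eq.~(\ref{AR}) takes $X$ to
$Y=X+(r\vec n_\perp,\gamma rn_z)$. Therefore
\[
S^z_R=\int d^3X\,\frac{d\Omega_{\vec n}}{4\pi}\,dm(r)\,
\big[\gamma n_zH_v(X,Y)+H'_v(X,Y)\big],
\]
where, with color indices summed,
\begin{align*}
H_v&=\big[\vec E_v(X)\times\big(\hat z\times U\vec B_v(Y)\big)\big]_z,\\
H'_v&=\big[\vec E_v(X)\times(\vec n_\perp\times\hat z)\big]_z\,UB_z(Y).
\end{align*}
Both functions are smooth in $X$, $Y$ and $v\in[0,1]$, and they vanish
unless $|X|,|Y|\le1$. So $H'_v$ is uniformly bounded, and $H_v$ is
Lipschitz in all three variables.

Drop $H'_v$, and replace $H_v(X,Y)$ by $H_1(X,X+\gamma rn_z\hat z)$. The
integrand changes only where $|X|\le1$ and $\gamma r|n_z|\le2$. There it
changes by at most a constant times
\[
1+\gamma|n_z|(r+1-v)\le4 .
\]
Now $n_z$ is uniformly distributed on $[-1,1]$, $W\le1$, and $p$ has
unit mass. The total change is thus at most a constant times
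\[
\int dm(r)\min\Big(1,\frac2{\gamma r}\Big)
\le\frac2\gamma\Big[2+\ln\max\Big(1,\frac{\gamma R}2\Big)\Big],
\]
which is within the right side of Eq.~(\ref{boost}).

At $v=1$ we have $\hat z\times\vec B_1=-\vec E_1$, and the Wilson line
now runs along a light ray. The remaining integral is
\[
-\!\int\! d^3X\,\frac{d\Omega_{\vec n}}{4\pi}\,dm\;\gamma n_z
\big[\vec{\mathcal E}^a(X)\times
\vec{\mathcal E}^a(X+\gamma rn_z\hat z)\big]_z .
\]
By Eqs.~(\ref{mult}) and (\ref{ang}), the integrals over $\vec n$ and
$r$, with the overall sign, multiply the mode $e^{iku}$ of the second
factor by $-i[1-h(\gamma k)]/k$. Parseval's theorem and
$(\vec e^{\,*}_\lambda\times\vec e_{\lambda'})_z
=i\lambda\delta_{\lambda\lambda'}$ then give the integral in
Eq.~(\ref{boost}). This proves the theorem.

Two consequences follow. First, up to the right side of
Eq.~(\ref{boost}), $|S_R^z-\Delta G|$ is at most
\[
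\sech\kappa R\int_{\kappa/\gamma}^\infty|\Delta g|\,dk
+\int_0^{\kappa/\gamma}|\Delta g|\,dk .
\]
This is the analogue of Eq.~(\ref{op}), with the same constant, for
strong non-Abelian fields. Second, keep $R$ and $\kappa$ fixed. Since
$p$ has no mass at $r=0$, Eq.~(\ref{h}) and the Riemann--Lebesgue lemma
give $\int\Delta g(k)h(\gamma k)dk\to0$. Hence $S^z_R\to\Delta G$ for
every $R>0$, however small. The idea of reaching $\Delta G$ by boosting
an equal-time spin is due to Ji, Zhang and Zhao \cite{JZZ}, and straight
Wilson lines were used for this purpose in \cite{HJZ,Pang}. Theorem 2
shows that a bounded range suffices, and it controls the error.

As for measurability, the local spin density of monochromatic optics
\cite{Bliokh} is consistent with Theorem 1, because it assumes that the
frequency is known. The same combs show what such an assumption costs.
Suppose that an observable in $K$ gives $s_z$ in all uniform states, with
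error at most $\delta>0$ per photon in a band $[\kappa,\kappa']$ and at
most $M\ge\delta$ per photon above it. Then
\begin{equation}
\delta\ge\sech\Big[\kappa R+\frac{\kappa}{\kappa'}
\arcosh\frac M\delta\Big]. \label{band}
\end{equation}
To prove this, put $\ell=\arcosh(M/\delta)/\kappa'$ and take any
$R'>R+\ell$. Choose $\phi$ as a product of two factors. One is the
transform of a smooth even probability density supported within
$R'-R-\ell$ of the origin. The other is the filter (\ref{h}) with
$(R,\kappa)$ replaced by $(\ell,\kappa')$. Then
$|b_j|\le c_j\delta/M$ above $\kappa'$, so the error on either comb is
at most $\delta\cosh\kappa R'$. The estimates coincide while
$s_z=\pm1$, so $\delta\cosh\kappa R'\ge1$. Letting $R'\to R+\ell$ gives
Eq.~(\ref{band}). Beating $\sech\kappa R$ by a fixed factor thus needs
an out-of-band error that grows exponentially with $\kappa'/\kappa$.

For the nucleon, $\Delta G$ is the integral of the Ioffe-time
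distribution
$\mathcal I(\nu)=\int_0^1x\Delta g(x)\sin(x\nu)\,dx$, where $x$ is the
momentum fraction. Lattice calculations reach only $\nu\le\nu_0$
\cite{Ioffe}. A sharp cut at $\nu_0$ weights $\Delta g(x)$ by
$1-\cos x\nu_0$. With $(R,\kappa)$ replaced by $(\nu_0,x_0)$,
Eq.~(\ref{mult}) gives instead
\[
\int_0^{\nu_0}W(\nu)\,\mathcal I(\nu)\,d\nu
=\int_0^1\Delta g(x)\,[1-h(x)]\,dx .
\]
Every $x\ge x_0$ is now counted with relative error at most
$\sech x_0\nu_0$. This identity holds for the renormalized distribution
whenever it is integrable.

To conclude: the spin of Chen {\em et al.} is not the integral of any
density of finite range, but the cost of imposing a finite range is
exponentially small and exactly known. Equation~(\ref{J}) provides a
gauge-invariant decomposition into four terms whose spin meets the
optimal bound. Theorem 1 is exact for the free quantum Maxwell field,
and its lower bound also holds in classical Yang--Mills theory.
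Theorem 2 is a statement about classical fields. We have not treated the
renormalization of $\vec S_R$, nor proved the lower bound in an
interacting quantum theory.

\end{document}
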